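\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\CP{\mathbb{C}P}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\RR{\mathcal R}
\def\D{\mathcal D}
\begin{document}

\begin{center}
{\bf On formality of symplectic blow-ups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

A symplectic manifold is a pair $(M,\omega)$ in which $\omega$ is a closed
nondegenerate $2$-form. Our manifolds are closed and connected unless we say
otherwise. If $\omega$ stays nondegenerate on a submanifold $N$, then the normal
bundle $\nu$ of $N$ is complex. Let its rank be at least two. Replacing $N$ by the
projectivization of $\nu$ gives the blow-up $X$ of $M$ along $N$. It is again
symplectic and has the fundamental group of $M$ (\cite{Gromov,McDuff}).

The first symplectic manifold shown to have no K\"ahler structure was the
Kodaira--Thurston manifold $K$, the product of the three-dimensional Heisenberg
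nilmanifold and a circle (\cite{Thurston}). McDuff obtained a simply connected
example by blowing up $\CP^5$ along $K$ (\cite{McDuff}).

By an algebra we mean a graded commutative differential algebra over $\R$.
A manifold is formal if its de Rham algebra is joined by a chain of
quasi-isomorphisms to its cohomology with zero differential. This is equivalent to
formality over the rationals. A map $i:N\to M$ is formal if
$i^*:\Omega(M)\to\Omega(N)$ is joined to $i^*:H^*(M)\to H^*(N)$ by a chain of
commutative squares whose connecting arrows are quasi-isomorphisms. This implies
that $M$ and $N$ are formal, but it is a stronger condition. K\"ahler manifolds
and holomorphic maps between them are formal (\cite{DGMS}), and so are simply
connected manifolds of dimension at most six (\cite{NM}).

Babenko and Taimanov found the first nonformal simply connected symplectic
manifolds, namely the blow-ups of $\CP^n$ along $K$ for $n\geq6$ (\cite{BT0}) and
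then for $n=5$ (\cite{BT1}). Fern\'andez and Mu\~noz reached dimension eight by
resolving an orbifold (\cite{FM2}). Further examples are given in
\cite{Cav,CFM,RO}.

Several sufficient conditions for nonformality of a blow-up are known. A triple
Massey product of $N$ passes to $X$ in codimension at least $8$, and a $p$-tuple
product of one-dimensional classes does so in codimension at least $2p+2$
(\cite{RT,BT2}). If $M$ is nonformal, then so is $X$ (\cite{MSZ}). For simply
connected $M$ with $\dim M\geq2\dim N+3$, Lambrechts and Stanley computed a model
of $X$ from a model of the embedding and the Chern classes of $\nu$ (\cite{LS}).

The conditions just listed require $M$ or $N$ to be nonformal. We show that in
large codimension formality of $X$ is equivalent to formality of the embedding.

\medskip
{\bf Theorem 1.} {\sl Let $i:N\to M$ be a symplectic embedding into a simply
connected manifold, and let $X$ be the blow-up of $M$ along $N$.

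1) If $i$ is formal and $\dim M\geq2\dim N+2$, then $X$ is formal.

2) If $N$ is simply connected and $\dim M\geq4\dim N$, then $X$ is formal if and
only if $i$ is formal.

3) Let $\pi_1(N)$ be arbitrary, and let $X^{(r)}$ be the blow-up of
$M\times\CP^r$ along $N\times\{pt\}$. For all sufficiently large $r$ the manifold
$X^{(r)}$ is formal if and only if $i$ is formal.}
\medskip

One may therefore look for nonformal blow-ups along formal centres. This allows
us to replace $\CP^n$ in the examples of Babenko and Taimanov by any symplectic
manifold, and to descend to the least possible dimension.

\medskip
{\bf Theorem 2.} {\sl Every symplectic manifold of dimension at least eight
becomes nonformal after blowing up three points and then a suitably embedded ruled
surface over an elliptic curve. The resulting manifold has a nontrivial triple
Massey product of two-dimensional classes.}

\medskip
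{\bf Theorem 3.} {\sl The blow-up of $\CP^4$ along any connected symplectic
submanifold is formal, although $K$ is among these submanifolds. The blow-up of
$\CP^4$ at one point and then along a suitably embedded copy of $K$ is nonformal.
It is simply connected and has $b_2=3$, $b_3=3$, $b_4=6$.}
\medskip

By \cite{NM} the dimension in Theorem 2 cannot be lowered. An analogue of this
theorem for the Aeppli--Bott--Chern--Massey products of K\"ahler manifolds is
proved in \cite{PSZ}. Since $K$ is nonformal, Theorem 3 shows that formality of
$X$ does not imply formality of $i$ in arbitrary codimension. We do not know
whether the factor $4$ in Theorem 1 is the best possible.

The proof of Theorem 1 uses derivations which multiply $H^p$ by $p$. They are the
infinitesimal form of the grading automorphisms in Sullivan's criterion of
formality (\cite{Sullivan}; see \cite{VP} for maps and \cite{Manetti} for
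derivations). The idea of carrying formality along a retraction of modules comes
from \cite{MSZ}, and the forms supported near the exceptional divisor are those
used in \cite{BT0,RT}. For Sullivan algebras we refer to \cite{FHT}.

\medskip
We begin with an algebra which approximates $\Omega(X)$. Put $\dim N=2l$,
$\dim M=2n$ and $k=n-l$. Let $\pi:X\to M$ be the blow-down, and let $q:T\to N$ be
a closed tubular neighbourhood. Put $B=\Omega(N)$, and let $A\subset\Omega(M)$
consist of the forms $a$ with $a|_T=q^*i^*a$. The surjections $A\to B$ and
$\Omega(M)\to\Omega(T)$ have the same kernel, so $A\subset\Omega(M)$ is a
quasi-isomorphism.

Let $x$ be a closed variable of degree two, and set
$$R=A\oplus xB[x],$$
where $A$ acts on $B$ through $i^*$. Choose a closed form $\tau$ dual to the
exceptional divisor and supported in the interior of $\pi^{-1}(T)$. The formulas
$$\varphi(a)=\pi^*a,\qquad \varphi(x^jb)=\tau^j\wedge\pi^*q^*b\quad(j\geq1)$$
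define a homomorphism $\varphi:R\to\Omega(X)$. By \cite{McDuff},
\begin{equation}\label{coh}
H^*(X)=H^*(M)\oplus xH^*(N)\oplus\dots\oplus x^{k-1}H^*(N).
\end{equation}
In other words, $\varphi$ restricts to a quasi-isomorphism on the $A$-submodule
$R'=A\oplus xB\oplus\dots\oplus x^{k-1}B$. In particular,
\begin{equation}\label{range}
H^p(\varphi)\ \mbox{ is an isomorphism for }\ p\leq2k-1.
\end{equation}

{\sl Proof of part 1 of Theorem 1.} We use the following result
(\cite[Lemma 2.7 and Theorem 3.1]{FM1}). A simply connected $2n$-manifold with
minimal model $\Lambda Z$ is formal if there is a homomorphism
$\Lambda Z^{\leq n-1}\to(H^*(\Lambda Z),0)$ which induces the same map in
cohomology as the inclusion $\Lambda Z^{\leq n-1}\subset\Lambda Z$.

The construction of $R$ from the arrow $A\to B$ is functorial and preserves
quasi-isomorphisms. Hence $R$ is formal if $i$ is. Also $H^1(R)=0$. Take a minimal
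model $\mu:\Lambda Z\to R$ and a homomorphism $\chi:\Lambda Z\to H^*(R)$ with
$H(\chi)=H(\mu)$. The hypothesis on dimensions means that $n\leq2k-1$. By
(\ref{range}), the restriction of $\varphi\mu$ to $\Lambda Z^{\leq n-1}$ extends
to a minimal model of $X$ by adding generators of degree at least $n$. The
restriction of $H(\varphi)\chi$ is then the homomorphism required in \cite{FM1}.
$\square$

\medskip
The converse needs three lemmas. We call a derivation closed if it has degree zero
and commutes with $d$. We write $a\sim b$ for cohomologous cocycles.

\medskip
{\bf Lemma 1.} {\sl Let $S\otimes\Lambda Z$ be a relative Sullivan algebra and
$g:P\to Q$ a map of differential modules over it. Assume that $H^{|z|}(g)$ is
surjective and $H^{|z|+1}(g)$ is injective for every generator $z\in Z$. Let
$D:S\otimes\Lambda Z\to Q$ and $D_0:S\to P$ be closed derivations with
$D|_S=gD_0$. Then $D_0$ extends to a closed derivation
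$D':S\otimes\Lambda Z\to P$ such that $gD'-D=d\sigma+\sigma d$ for a derivation
$\sigma$ of degree $-1$.}

\medskip
{\sl Proof.} Put $\sigma|_S=0$, and suppose that $D'$ and $\sigma$ are defined on
the generators preceding $z$. The cocycle $D'(dz)$ is mapped by $g$ to
$d(Dz+\sigma dz)$, so $D'(dz)=db$ for some $b\in P$. After adding a cocycle to
$b$ we have $gb-Dz-\sigma dz=dc$ for some $c\in Q$. Put $D'z=b$ and $\sigma z=c$.
$\square$

\medskip
Consider a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
\Lambda U&\longrightarrow&\N=\Lambda U\otimes\Lambda V\\
{\scriptstyle\rho_M}\big\downarrow&&\big\downarrow{\scriptstyle\rho}\\
A&\stackrel{i^*}{\longrightarrow}&B
\end{array}
\end{equation}
in which $\Lambda U$ is a Sullivan algebra and $\N$ is a relative Sullivan
algebra. By a pair we mean derivations $\delta_M:\Lambda U\to A$ and
$\delta:\N\to B$, along $\rho_M$ and $\rho$, such that
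$\delta|_{\Lambda U}=i^*\delta_M$. A closed derivation $\delta$ is Euler on a
cocycle $a$ if $\delta a\sim|a|\,\rho(a)$. It is Euler if this holds for all
cocycles. We use the same words for $\delta_M$ and for derivations of an algebra
into itself.

\medskip
{\bf Lemma 2.} {\sl If $\rho_M$ and $\rho$ are quasi-isomorphisms and there is a
pair of Euler derivations, then $i$ is formal.}

\medskip
{\sl Proof.} Lemma 1 gives a closed derivation $\theta$ of $\Lambda U$ with
$\rho_M\theta-\delta_M=d\sigma+\sigma d$. Extend $i^*\sigma$ to a derivation
$\sigma'$ on $\N$ which vanishes on $V$, and add $d\sigma'+\sigma'd$ to $\delta$.
Then $\delta=\rho\theta$ on $\Lambda U$. By Lemma 1 again, $\theta$ extends to
$\N$, and it is Euler on both algebras.

Let $C$ be any algebra with an Euler derivation $\theta$. Put
$$\widehat C=C[t,s]\otimes\Lambda(\varepsilon),\qquad
\widehat d=d+\varepsilon(\theta-t\partial_t+\partial_s),$$
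where $|t|=|s|=0$ and $|\varepsilon|=1$. This algebra is the sum of the
subcomplexes $\widehat C_m$ on which the exponent of $t$ is $m$. On $H^p(C)[s]$
the operator $p-m+\partial_s$ is bijective for $p\neq m$. For $p=m$ it is
surjective with kernel $H^m(C)$. Hence the cohomology of $\widehat C_m$ is
$H^m(C)$, in degree $m$, and the substitution $t=1$, $s=\varepsilon=0$ is a
quasi-isomorphism $\widehat C\to C$.

Let $C'_m\subset\widehat C_m$ be spanned by the elements of degree less than $m$
and the cocycles of degree $m$. Then $C'=\bigoplus C'_m$ is a subalgebra. Its
inclusion in $\widehat C$ and its projection onto $\bigoplus H^m(\widehat C_m)$
are quasi-isomorphisms of algebras. The resulting chain
$C\leftarrow C'\to H^*(C)$ is natural in $(C,\theta)$. It remains to apply it to
$\Lambda U\to\N$. $\square$

\medskip
Now suppose that the generators $v\in V$ in (\ref{square}) are given positive
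integer weights $w(v)$. We give $U$ weight zero. The weight of a monomial is the
sum of the weights of its factors, and $w(a)$ is the largest weight of a monomial
occurring in $a$. The next lemma is the main step. It does not assume that
$\rho_M$ and $\rho$ are quasi-isomorphisms.

\medskip
{\bf Lemma 3.} {\sl Assume that $w(dv)\leq w(v)$ and $|v|+2w(v)\leq2k-2$ for all
generators $v\in V$. If $X$ is formal, then there is a pair of closed derivations
such that $\delta_M$ is Euler and $\delta$ is Euler on every cocycle $a$ with
$|a|+2w(a)\leq2k-1$.}

\medskip
{\sl Proof.} Since $X$ is formal, it has a bigraded minimal model
$\mu:\M_0\to\Omega(X)$. Its differential lowers the second degree by one, and its
cohomology lies in second degree zero (\cite{HS}). Multiplication by the sum of
the two degrees is an Euler derivation $\theta$ of $\M_0$, equal to $2$ on
$\M_0^2$.

Tensor $\M_0$ with a contractible algebra $\Lambda(Z\oplus dZ)$ to obtain a
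surjective quasi-isomorphism $\mu:\M\to\Omega(X)$, and let $\theta$ act as $2$ on
$Z\oplus dZ$. We may take $Z=\Omega(X)$. There is then a cocycle
$\widehat x\in\M_0^2\oplus dZ$ with $\mu\widehat x=\tau$ and
$\theta\widehat x=2\widehat x$.

Let $\RR\subset\N[x]$ be spanned by the elements $x^ja$ with $w(a)\leq j$. It is
closed under $d$, and it is a relative Sullivan algebra over $\Lambda U[x]$ with
generators $x^{w(v)}v$. Its part of degree zero in $x$ is $\Lambda U$. Therefore
$\rho_M$ and $\rho$ define a homomorphism $\psi:\RR\to R$. By the lifting property
of relative Sullivan algebras there is $f:\RR\to\M$ with $f(x)=\widehat x$ and
$\mu f=\varphi\psi$. Put
$$D=\mu\circ(\theta\circ f-2f\circ x\partial_x):\RR\to\Omega(X).$$
This is a closed derivation along $\varphi\psi$, and $Dx=0$. If $a\in\N$ is a
cocycle and $j\geq w(a)$, then $f(x^ja)$ is a cocycle of degree $|a|+2j$. Hence
\begin{equation}\label{euler}
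D(x^ja)\sim|a|\,\varphi\psi(x^ja).
\end{equation}

We lift $D$ to $R$ in two steps. First apply Lemma 1 to $D|_{\Lambda U}$ and the
quasi-isomorphism of $\Lambda U$-modules $R'\to\Omega(X)$. It gives a closed
derivation $D_0:\Lambda U\to R'$ and a homotopy $\sigma$. Extend $\sigma$ by zero
on the remaining generators of $\RR$, and add $d\sigma+\sigma d$ to $D$. This
preserves (\ref{euler}) and the equality $Dx=0$. If we extend $D_0$ to a
derivation $\Lambda U[x]\to R$ by $D_0x=0$, then $D=\varphi D_0$ on
$\Lambda U[x]$.

Next, the generators $x^{w(v)}v$ have degree at most $2k-2$. By (\ref{range}) and
Lemma 1, $D_0$ extends to a closed derivation $D':\RR\to R$ such that $\varphi D'$
is homotopic to $D$.

Let $\delta_M:\Lambda U\to A$ be the component of $D_0$ in $A$. It is a closed
derivation. It is Euler by (\ref{euler}) with $j=0$, because $R'\to\Omega(X)$ is
a quasi-isomorphism.

For $c\in R$ let $[c]_j\in B$ be the coefficient of $x^j$ in the image of $c$
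under the natural homomorphism $R\to B[x]$. Define
$$\delta a=[D'(x^ja)]_j,\qquad j\geq w(a).$$
This does not depend on $j$, since $D'x=0$. The Leibniz rule for $D'$, applied to
$x^ja\cdot x^{j'}a'$, shows that $\delta$ is a derivation along $\rho$. It is
closed, and for $j=0$ we get $\delta|_{\Lambda U}=i^*\delta_M$. Finally, let $a$
be a cocycle with $|a|+2j\leq2k-1$, where $j=w(a)$. By (\ref{range}) and
(\ref{euler}) we have $D'(x^ja)\sim|a|\,\psi(x^ja)$ in $R$, and so
$\delta a\sim|a|\,\rho(a)$. $\square$

\medskip
{\sl Proof of part 2 of Theorem 1.} The hypothesis means that $k\geq3l$. Since
also $k\geq2$, one implication follows from part 1. Let $X$ be formal. We need a
model of $i$ with small weights.

Let $\rho_M:\Lambda U\to A$ and $\rho_N:\Lambda W\to B$ be minimal models, and let
$g:\Lambda U\to\Lambda W$ represent $i$. The multiplication
$\Lambda U\otimes\Lambda U\to\Lambda U$ has a relative Sullivan model
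$\Lambda U\otimes\Lambda U\otimes\Lambda\bar U$ in which $\bar U^p=U^{p+1}$ and
$d\bar U$ lies in the ideal generated by the two copies of $U$
(\cite[\S15(c)]{FHT}). Apply $g$ to the second copy. We obtain an algebra
$$\N=\Lambda U\otimes\Lambda W\otimes\Lambda\bar U$$
and a retraction $\N\to\Lambda W$, equal to $g$ on $\Lambda U$. The inclusion
$\Lambda W\subset\N$ is a quasi-isomorphism. On $\Lambda U\otimes\Lambda W$ the
composite $\N\to\Lambda W\to B$ is homotopic to $(i^*\rho_M,\rho_N)$. By homotopy
extension the latter map extends to a quasi-isomorphism $\rho:\N\to B$.

Put $w(v)=|v|-1$ for $v\in W$ and $w(\bar u)=|\bar u|$ for $\bar u\in\bar U$.
These weights are positive because $M$ and $N$ are simply connected. A monomial
in $dv$ has degree $|v|+1$ and at least two factors from $W$, so its weight is at
most $|v|-1$. A monomial in $d\bar u$ has degree $|\bar u|+1$ and a factor from
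$U$ or $W$, so its weight is at most $|\bar u|$. Thus $d$ does not increase
weights.

Consider the differential subalgebra
$$\N_0=\Lambda U\otimes\Lambda(W^{\leq2l}\oplus\bar U^{\leq2l-1}).$$
If $a$ is one of its generators outside $U$, or a cocycle of $\Lambda W$ with
$0<|a|\leq2l$, then
$$|a|+2w(a)\leq2l+2(2l-1)\leq2k-2.$$
Lemma 3 applies to $\N_0$ and gives a pair $(\delta_M,\delta)$. Extend $\delta$
to $\N$ by zero on the remaining generators. These have degree at least $2l$, and
$B$ vanishes in degrees above $2l$, so $\delta$ is still closed. It is Euler,
because every class in $H^*(\N)$ is represented by a cocycle of $\Lambda W$ of
degree at most $2l$. By Lemma 2 the embedding is formal. $\square$

\medskip
{\sl Proof of part 3 of Theorem 1.} If $i$ is formal, then so is its product with
$\{pt\}\to\CP^r$, and part 1 applies for large $r$. It remains to show that $i$ is
formal if $X^{(r)}$ is formal for infinitely many $r$.

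Take a square (\ref{square}) in which $\rho_M$ is a minimal model, $\rho$ is a
quasi-isomorphism, and $V$ has a countable basis. Write $\N$ as the union of
relative Sullivan subalgebras $\N_1\subset\N_2\subset\cdots$, each generated over
$\Lambda U$ by finitely many basis elements. We may assume that $\N_1$ contains
cocycles $a_1,\dots,a_b$ representing a basis of $H^*(N)$. Define weights
inductively by $w(v)=\max(1,w(dv))$.

Let $\D_j$ be the complex of pairs of derivations of all degrees for
$\Lambda U\subset\N_j$. The space $H^0(\D_j)$ is finite-dimensional, since it
involves only finitely many generators and since $A$ and $B$ have
finite-dimensional cohomology. Let $P_j\subset H^0(\D_j)$ be the affine subspace
of classes of pairs such that $\delta_M$ is Euler and $\delta$ is Euler on
$a_1,\dots,a_b$.

We claim that $P_j$ is not empty. Choose $r$ so large that the inequalities of
Lemma 3, with $k+r$ in place of $k$, hold for $\N_j$ and $a_1,\dots,a_b$, and such
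that $X^{(r)}$ is formal. Let $A_r$ be the analogue of $A$ for
$N\subset M\times\CP^r$. We use a tubular neighbourhood which lies in
$T\times\CP^r$, meets $M\times\{pt\}$ in $T$, and projects to $N$ through $q$.
Pull-back and restriction then give homomorphisms $A\to A_r\to A$ over $B$ whose
composite is the identity. Apply Lemma 3 to $\Lambda U\to A_r$ and $\N_j\to B$,
and compose the first derivation of the resulting pair with $A_r\to A$. This gives
an element of $P_j$.

For fixed $j$ the images of $P_{j'}$ in $P_j$, $j'\geq j$, form a decreasing
sequence of nonempty affine subspaces, so they stabilize. Hence there is a
sequence of elements of the $P_j$ compatible with restriction. Since the maps
$\D_{j+1}\to\D_j$ are surjective, we can choose compatible representatives one
after another. Their union is a pair of Euler derivations for
$\Lambda U\subset\N$. By Lemma 2 the embedding is formal. $\square$

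\medskip
For Theorems 2 and 3 we need to realize homotopy classes by symplectic
embeddings. The following statement is a standard consequence of Gromov's
$h$-principle.

\medskip
{\bf Lemma 4.} {\sl Let $(N,\omega_N)$ be a symplectic $4$-manifold. Let
$(Y,\omega)$ be a simply connected, possibly open, symplectic manifold of
dimension $2n\geq8$, and let $f:N\to Y$ satisfy $f^*[\omega]=[\omega_N]$. For
$n=4$ assume also that
\begin{equation}\label{double}
f_*[N]\cdot f_*[N]=\langle c_2(f^*TY-TN),[N]\rangle.
\end{equation}
Then $f$ is homotopic to a symplectic embedding.}

\medskip
{\sl Proof.} Since $U(n)/U(n-2)$ is $4$-connected, there is a unitary splitting
$f^*TY=TN\oplus\nu$. By the Smale--Hirsch theorem, $f$ is homotopic to a generic
immersion whose differential is homotopic, through monomorphisms, to the
inclusion of the first summand. For $n>4$ this immersion is an embedding. For
$n=4$ the difference of the two sides of (\ref{double}) is twice the algebraic
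number of double points, so the Whitney trick removes them by a regular homotopy.

Gromov's theorem (\cite[3.4.2]{Gromov}, \cite[12.1.1]{EM}) says that an embedding
of codimension at least four is isotopic to a symplectic one if it pulls
$[\omega]$ back to $[\omega_N]$ and its differential is homotopic, through
monomorphisms, to a symplectic monomorphism. Both conditions hold here. $\square$

\medskip
{\sl Proof of Theorem 2.} Let $\dim M=2n\geq8$. Let $M_1$ be a small blow-up of
$M$ at three points of an open Darboux ball, and let $Y\subset M_1$ be the
preimage of this ball. Denote the exceptional divisors by $E_0,E_1,E_2$ and their
dual classes by $e_0,e_1,e_2$. The manifold $Y$ is homotopy equivalent to
$E_0\vee E_1\vee E_2$. It is therefore simply connected, and $H_3(Y)=0$. The class
$y=-e_0$ restricts to the hyperplane class of $E_0=\CP^{n-1}$. On $E_0$ the
symplectic class is a positive multiple of $y$, and $c(TY)=(1+y)^n(1-y)$.

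Let $N$ be the symmetric square of an elliptic curve. It is a ruled surface over
this curve. The classes $S,F\in H^2(N)$ of its standard section and of a fibre
satisfy
$$S^2=SF=1,\qquad F^2=0,\qquad c_1(N)=2S-F,\qquad c_2(N)=0.$$
The class $S$ is ample, $F\cdot H^1(N)=0$, and $b_3(N)=2$.

Choose a nonzero integral class $\xi\in H^3(N)$. Since $\dim N=4$, the classes
$S$ and $\xi$ are pulled back from the generators by a map
$N\to E_0\times S^3$. This map deforms into $E_0\vee S^3$, which contains the
$4$-skeleton of the product. Map $E_0\vee S^3$ to $Y$ by the inclusion of $E_0$
and the Whitehead product of a line in $E_1$ and a line in $E_2$. The composite
$f:N\to Y$ satisfies $f^*y=S$ and $f^*e_1=f^*e_2=0$. In particular, it pulls the
symplectic class back to a K\"ahler class.

For $n=4$ the class $f_*[N]$ is that of a plane in $E_0$, whose self-intersection
is $-1$. Also $f^*c(TY)=1+3S+2S^2$, so that for $\nu=f^*TY-TN$ we have
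$$c_1(\nu)=S+F,\qquad c_2(\nu)=2S^2-3Sc_1(N)+c_1(N)^2-c_2(N)=-1.$$
By Lemma 4 we may assume, for every $n\geq4$, that $f$ is a symplectic embedding.
Let $X$ be the blow-up of $M_1$ along $N$. We keep the notation $T$, $\tau$, $x$,
with $T\subset Y$, and omit $\pi^*$.

Represent $e_0,e_1,e_2$ by forms $\eta_0,\eta_1,\eta_2$ with disjoint supports.
On the circle bundle over $Y$ with Euler class $e_2$ take a connection form
$\widehat\beta$ with $d\widehat\beta=\eta_2$. The form
$\eta_1\wedge\widehat\beta$ is closed, and the map $E_0\vee S^3\to Y$ lifts to
this bundle. By Whitehead's integral formula, the integral of
$\eta_1\wedge\widehat\beta$ over $S^3$ is, up to sign, the linking number of the
preimages of two points, one on each line. These preimages form a Hopf link, so
the integral is $\pm1$. The lift determines a section of the bundle over $T$.
Pulling back $\widehat\beta$, we obtain a $1$-form $\beta$ on $T$ such that
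$$d\beta=\eta_2,\qquad[\eta_1\wedge\beta]=\pm\xi.$$

On $X$ we now have $\eta_1\wedge\eta_2=0$ and
$\eta_2\wedge(\tau+\eta_0)=d(\tau\wedge\beta)$. Hence the Massey product
$\langle e_1,e_2,x+e_0\rangle$ is defined and contains $\pm x\xi$. This class is
nonzero by (\ref{coh}).

The indeterminacy is $e_1H^3(X)+(x+e_0)H^3(X)$, where
$H^3(X)=H^3(M_1)\oplus xH^1(N)$. Classes in $H^3(M_1)$ vanish on $Y$, so they
annihilate $e_0$, $e_1$ and $x$. Moreover $e_1x=0$. The indeterminacy therefore
consists of the classes
$$(x+e_0)\,x\alpha=x^2\alpha-xS\alpha,\qquad\alpha\in H^1(N).$$

If $n\geq5$, then $x^2H^*(N)$ is a summand of (\ref{coh}). Such a class can then
lie in $xH^3(N)$ only if $\alpha=0$.

If $n=4$, the product formula for a blow-up (\cite{RT,Cav}) gives
$x^2\alpha=xc_1(\nu)\alpha-f_!\alpha$, where $f_!$ is the Gysin map. Here
$f_!\alpha=0$ because $H_3(Y)=0$, and $c_1(\nu)\alpha=S\alpha$. So the
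indeterminacy is zero.

In both cases the Massey product does not contain zero. $\square$

\medskip
{\sl Proof of Theorem 3.} Let $X$ be the blow-up of $\CP^4$ along a connected
symplectic submanifold $N$. Then $H^2(X)$ is spanned by $x$ and the hyperplane
class $h$. The classes $h^2,hx$ are independent if $\dim N>0$, and $h^2,x^2$ are
independent if $N$ is a point. Thus $h$ and $x$ satisfy at most one quadratic
relation.

It follows that the generators of degree at most three of the minimal model are
closed, apart from at most one generator $z$. Its differential is a nonzero
quadratic polynomial in $h$ and $x$, hence not a zero divisor. So no cocycle in
the algebra on these generators involves $z$. Send $z$ to zero and the other
generators to their cohomology classes. This homomorphism satisfies the condition
of \cite{FM1} quoted above, and $X$ is formal.

The manifold $K$ has a coframe $\alpha_1,\dots,\alpha_4$ of volume one in which
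$d\alpha_3=\alpha_1\wedge\alpha_2$ and the other forms are closed. The symplectic
form $\alpha_1\wedge\alpha_3+5\,\alpha_2\wedge\alpha_4$ has an integral class
$\kappa$ with $\kappa^2=10$, and its Chern classes vanish. For a map $K\to\CP^4$
pulling $h$ back to $\kappa$, both sides of (\ref{double}) equal $100$. Hence $K$
embeds symplectically in $\CP^4$.

Now let $M_1$ be the blow-up of $\CP^4$ at a point. Let $E$ be the exceptional
divisor, $e$ its dual class, and $H$ a hyperplane disjoint from $E$. A skew form
on the three-dimensional space $H^1(K)$ is degenerate, so there is an integral
class $\xi\in H^3(K)$ outside $\kappa H^1(K)$. As in the proof of Theorem 2, the
classes $\kappa$ and $\xi$ give a map $K\to H\vee S^3\to M_1$, where $S^3$ is
mapped by the Whitehead product of lines in $H$ and $E$. It pulls $h$ back to
$\kappa$ and $e$ back to zero. Both sides of (\ref{double}) again equal $100$, so
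we obtain a symplectic embedding with $c_1(\nu)=5\kappa$.

Let $X$ be the blow-up of $M_1$ along this copy of $K$. Its Betti numbers are
given by (\ref{coh}). The classes $h$ and $e$ have representatives $\eta_1$ and
$\eta_2$ with disjoint supports. The computation in the proof of Theorem 2, with
$\eta_0=0$, shows that $\langle h,e,x\rangle$ contains $\pm x\xi$. Since $M_1$ has
no cohomology of odd degree, $H^3(X)=xH^1(K)$, and for $\alpha\in H^1(K)$ we have
$$h\cdot x\alpha=x\kappa\alpha,\qquad x\cdot x\alpha=5x\kappa\alpha.$$
The indeterminacy is therefore $x\kappa H^1(K)$, which does not contain $x\xi$.
Hence $X$ is nonformal. $\square$

\begin{thebibliography}{99}

\bibitem{BT0} I.\,K. Babenko, I.\,A. Taimanov, On existence of nonformal simply
connected symplectic manifolds, Russian Math. Surveys 53 (1998);
arXiv:math/9810065.

\bibitem{BT1} I.\,K. Babenko, I.\,A. Taimanov, On nonformal simply connected
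symplectic manifolds, Siberian Math. J. 41 (2000), 204--217.

\bibitem{BT2} I.\,K. Babenko, I.\,A. Taimanov, Massey products in symplectic
manifolds, Sb. Math. 191 (2000), 1107--1146.

\bibitem{Cav} G.\,R. Cavalcanti, The Lefschetz property, formality and blowing up
in symplectic geometry, Trans. Amer. Math. Soc. 359 (2007), 333--348.

\bibitem{CFM} G.\,R. Cavalcanti, M. Fern\'andez, V. Mu\~noz, Symplectic
resolutions, Lefschetz property and formality, Adv. Math. 218 (2008), 576--599.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy
theory of K\"ahler manifolds, Invent. Math. 29 (1975), 245--274.

\bibitem{EM} Y. Eliashberg, N. Mishachev, Introduction to the $h$-principle,
Amer. Math. Soc., 2002.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, Rational homotopy theory,
Springer, 2001.

\bibitem{FM1} M. Fern\'andez, V. Mu\~noz, Formality of Donaldson submanifolds,
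Math. Z. 250 (2005), 149--175; arXiv:math/0211017.

\bibitem{FM2} M. Fern\'andez, V. Mu\~noz, An 8-dimensional nonformal, simply
connected, symplectic manifold, Ann. of Math. 167 (2008), 1045--1054.

\bibitem{Gromov} M. Gromov, Partial differential relations, Springer, 1986.

\bibitem{HS} S. Halperin, J. Stasheff, Obstructions to homotopy equivalences,
Adv. Math. 32 (1979), 233--279.

\bibitem{LS} P. Lambrechts, D. Stanley, The rational homotopy type of a blow-up
in the stable case, Geom. Topol. 12 (2008), 1921--1993.

\bibitem{Manetti} M. Manetti, On some formality criteria for DG-Lie algebras,
arXiv:1310.3048.

\bibitem{McDuff} D. McDuff, Examples of simply-connected symplectic
non-K\"ahlerian manifolds, J. Differential Geom. 20 (1984), 267--277.

\bibitem{MSZ} A. Milivojevi\'c, J. Stelzig, L. Zoller, Formality is preserved
under domination, arXiv:2306.12364.

\bibitem{NM} J. Neisendorfer, T. Miller, Formal and coformal spaces, Illinois J.
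Math. 22 (1978), 565--580.

\bibitem{PSZ} G. Placini, J. Stelzig, L. Zoller, Nontrivial Massey products on
compact K\"ahler manifolds, preprint, 2024.

\bibitem{RO} \'A.\,D. R\'{\i}os Ortiz, Bogomolov--Guan manifolds are not formal,
arXiv:2609.26768.

\bibitem{RT} Yu. Rudyak, A. Tralle, On Thom spaces, Massey products and
non-formal symplectic manifolds, Internat. Math. Res. Notices (2000), 495--513.

\bibitem{Sullivan} D. Sullivan, Infinitesimal computations in topology, Publ.
Math. IH\'ES 47 (1977), 269--331.

\bibitem{Thurston} W. Thurston, Some simple examples of symplectic manifolds,
Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem{VP} M. Vigu\'e-Poirrier, Formalit\'e d'une application continue, C. R.
Acad. Sci. Paris 289 (1979).

\end{thebibliography}
\end{document}
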